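\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{When can the Simple Equations Method (SEsM) lead to multisolitons? A classification of dispersive and dissipative equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Simple Equations Method (SEsM) of Vitanov and Dimitrova searches for multisolitons by combining several simple equations, but it cannot tell whether the search can succeed. We answer this question for the equations $u_t+A(u)u_x+\sum_{j=2}^n\beta_j\partial_x^ju=0$ of any order, with any nonconstant polynomial $A$. We admit all solutions that are rational in $x$ and in any number of exponential and elliptic functions of $x$, with arbitrary analytic functions of $t$ as coefficients. We prove that: (i) interacting waves of this kind exist only for the Burgers, Korteweg--de Vries and Gardner equations; (ii) for all other equations such a solution is linear in $x$ or is a single rational, exponential or elliptic traveling wave; (iii) if $\deg A$ divides $n-1$, the same holds for algebraic functions of solutions of any number of autonomous first-order algebraic simple equations. As an application we list all such solutions of the Kawahara equation.
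\end{abstract}

\section{Introduction}
Waves in fluids, plasmas and reacting media are shaped by nonlinearity, dispersion and dissipation. Exact solutions of the model equations show how these effects compete, and solutions with several interacting waves are especially informative. The Hopf--Cole transformation \cite{hopf} provides them for the Burgers equation. The inverse scattering transform \cite{ggkm} and the method of Hirota \cite{hirota} provide them for the Korteweg--de Vries (KdV) and modified KdV equations. For nonintegrable equations one often turns to truncated Painlev\'e expansions \cite{wtc} or to Kudryashov's method of simplest equation \cite{k05}, which produces traveling waves.

Vitanov and Dimitrova \cite{vd} extended the last method to the \emph{Simple Equations Method (SEsM)}, in which a solution is assembled from solutions of several simple equations, each with its own phase. They recovered the bisoliton of the KdV equation and found single traveling waves of generalized Kawahara equations. Later work added examples and showed that many other methods are cases of SEsM \cite{later}. However, the failure of one ansatz says nothing about an ansatz with more simple equations or of higher degree. The closest results on which exact solutions can exist are of three kinds.
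\begin{description}
\item[1.)] \emph{Traveling waves.} Eremenko \cite{er} found all meromorphic traveling waves of the Kuramoto--Sivashinsky equation, and Demina and Kudryashov \cite{dk} did so for the Kawahara equation. Here the traveling-wave form is assumed.
\item[2.)] \emph{Multisolitons of prescribed form.} For bilinear equations with irreducible symbol, Shi \cite{shi} recently proved that Hirota's three-soliton condition implies all $N$-soliton conditions. Karczewska and Rozmej \cite{kr} argued from the uniqueness of the $\operatorname{sech}^2$ wave that an extended KdV equation has no multisolitons. Here the bilinear form or the shape of the waves is fixed in advance.
\item[3.)] \emph{Singularities.} The Painlev\'e test \cite{wtc} and Domrin's theorems on meromorphic continuation \cite{domrin} concern the general solution. An equation that fails the test may still have special meromorphic solutions.
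\end{description}

Our goal is to determine the outcome of SEsM for a class of equations of arbitrary order, with no bound on the number of simple equations or on the degree of the ansatz. The traveling-wave form becomes a conclusion, so the lists of \cite{er,dk} apply to the partial differential equations themselves. We know of no earlier theorem of this kind, even for the Kawahara or the Kuramoto--Sivashinsky equation. The proof borrows three ideas: pole dynamics \cite{amm,cc}, rescaling with a doubling argument \cite{zal,pqs}, and Eremenko's use of Laurent series and Nevanlinna theory \cite{er}.

Sect.~2 states the results. Sect.~3 studies poles and rational solutions. Sects.~4 and 5 prove the two theorems. Sect.~6 treats the generalized Kawahara equation, and Sect.~7 contains concluding remarks.

\section{Formulation of the problem and of the results}
We study the equation
\begin{equation}\label{eq}
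u_t+A(u)u_x+\sum_{j=2}^n\beta_j\partial_x^ju=0,\qquad n\ge2,\quad\beta_n\ne0,
\end{equation}
where $A$ is a polynomial of degree $l\ge1$ and all coefficients are complex constants. We call Eq.~(\ref{eq}) \emph{exceptional} in three cases:
\begin{description}
\item[1.)] $n=2$, $l=1$ (Burgers equation);
\item[2.)] $n=3$, $\beta_2=0$, $l=1$ (KdV equation);
\item[3.)] $n=3$, $\beta_2=0$, $l=2$ (Gardner equation, including modified KdV).
\end{description}

\begin{definition}
Let $u(x,t)$ be meromorphic in $\C\times\Omega$, where $\Omega$ is a disc, however small. We say that $u$ has \emph{finite rank} if there are linearly independent meromorphic functions $h_1,\dots,h_d$ on $\C$ such that every profile $y\mapsto u(x_0+y,t)$ that is not identically infinite is a quotient of two linear combinations of $h_1(y),\dots,h_d(y)$.
\end{definition}

Equivalently, the Wronskian with respect to $y$ satisfies
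\begin{equation}\label{wr}
\operatorname{Wr}(h_1u,\dots,h_du,h_1,\dots,h_d)\equiv0,\qquad u=u(x_0+y,t).
\end{equation}
So it is enough to check the definition for generic $(x_0,t)$. After multiplication by a power of $y$ and a change of basis we may assume that
\[
h_i=y^{e_i}(1+O(y)),\qquad 0\le e_1<\dots<e_d .
\]

By the addition theorems, every rational function of $x$ and of finitely many functions $e^{k_ix}$, $\wp_i(x)$, $\wp_i'(x)$ has finite rank, even if its coefficients are arbitrary meromorphic functions of $t$. This covers all rational combinations of solutions of Riccati, Jacobi, Weierstrass and linear simple equations with constant coefficients and phases $k_ix+\omega_it$. It also covers their logarithmic derivatives, and hence all solutions of Hirota's form. Abelian functions of linear phases (finite-gap solutions) have finite rank for the same reason.

As in \cite{er}, the \emph{class $W$} consists of the rational functions of $\xi$, the rational functions of one exponential $e^{k\xi}$, and the elliptic functions.

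\begin{theorem}\label{t1}
Let Eq.~(\ref{eq}) be nonexceptional and let $u$ be a solution of finite rank. Then either
\begin{equation}\label{concl}
u=U(x-ct)\ \text{ with } U\in W,\qquad\text{or}\qquad l=1\ \text{ and }\ A(u)=\frac{x-x_0}{t-t_0}.
\end{equation}
If $l$ does not divide $n-1$, then $u$ is constant. Every exceptional equation has solutions of finite rank that are not of the form (\ref{concl}).
\end{theorem}

SEsM also uses simple equations with multivalued solutions, such as the Abel equation and $f_\xi=s[f^{(s-1)/s}-f^{(s+1)/s}]$. The next theorem covers these, the latter for rational $s$.

\begin{theorem}\label{t2}
Let $l$ divide $n-1$. For $i=1,\dots,N$ let $f_i(\xi_i)$, $\xi_i=k_ix+\omega_it$, satisfy $E_i(f_i,f_i')=0$, where $E_i$ is any nonzero polynomial with constant coefficients. Then every local analytic solution of Eq.~(\ref{eq}) that is algebraic over $\C(f_1,\dots,f_N)$ continues to a solution of finite rank. If the equation is nonexceptional, this solution has the form (\ref{concl}).
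\end{theorem}

\section{Moving poles and rational solutions}
We set
\[
r=n-1,\qquad p=r/l,\qquad (m)_r=m(m-1)\cdots(m-r+1),\qquad\Gamma=(-p)_r\ne0 .
\]
A scaling of $t$ and an affine change of $u$ bring Eq.~(\ref{eq}) to the form
\begin{equation}\label{nf}
u_t+\partial_x\big(\Lambda u-B(u)\big)=0,\qquad \Lambda=\partial_x^r+\sum_{j=1}^{r-1}b_j\partial_x^j,
\end{equation}
where $B$ is a polynomial with leading term $\Gamma u^{l+1}$. For $l=1$ we take $B=\Gamma u^2$, and then we have the Galilean symmetry $u\mapsto u(x-2\Gamma at,t)-a$. The dominant terms form the \emph{limit equation}
\begin{equation}\label{lim}
V_\theta+\partial_z\big(\partial_z^rV-\Gamma V^{l+1}\big)=0 .
\end{equation}

\subsection{Expansions at a moving singularity}
Let $u=\sum v_my^m$ be a Puiseux series in $y=x-\psi(t)$ and let $c=\dot\psi$. Eq.~(\ref{nf}) becomes
\begin{equation}\label{mov}
\sum\dot v_my^m+\partial_y\big(\Lambda u-B(u)-cu\big)=0 .
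\end{equation}
The next lemma is formal: $c$ and the $v_m$ may lie in any differential field over $\C$. We write $\Delta(m)=(m)_r-(l+1)\Gamma$.

\begin{lemma}\label{l1}
If a solution of Eq.~(\ref{mov}) has a negative exponent, then its leading term is $\eps y^{-p}$ with $\eps^l=1$. If $p$ is an integer, the following statements also hold.
\begin{description}
\item[(i)] Every solution of Eq.~(\ref{mov}) has only integer exponents.
\item[(ii)] At a pole, the $v_m$ with $m<r-p$ and the quantity $\eps c+(l+1)\Gamma v_{r-p}$ are complex numbers determined by $\eps$. In particular $\eps$ determines the principal part.
\item[(iii)] For the limit equation the expansion at a pole is
\begin{equation}\label{exp}
V=\eps y^{-p}-\frac{\eps c}{(l+1)\Gamma}\,y^{r-p}+v_ry^r+O(y^{r+1}).
\end{equation}
If $l=1$ and $p\ge2$, then $v_{p+1}=\dot c/(2\Gamma\Delta(p+1))$. If $l=1$ and $p\ge3$, then $v_{p+2}=v_{p+3}=0$.
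\end{description}
\end{lemma}

\begin{proof}
If the lowest exponent is $-q<0$, the terms $y^{-q-n}$ of $\partial_y^nu$ and $y^{-(l+1)q-1}$ of $\partial_yB(u)$ must cancel. This gives $q=p$ and $\eps^l=1$. For $m>-p$ the coefficient $v_m$ then first enters Eq.~(\ref{mov}) through the term
\begin{equation}\label{ind}
(m-r)\Delta(m)\,v_m\,y^{m-n}.
\end{equation}

Let $p$ be an integer and let $m$ be the least noninteger exponent. The lowest noninteger power in Eq.~(\ref{mov}) is the term (\ref{ind}), or $(m)_nv_my^{m-n}$ if $u$ has no negative exponent. Neither vanishes, because $\Delta$ is monic with integer coefficients and so has no noninteger rational root. This proves (i).

For integers $-p<m<r$ we have $|(m)_r|<|\Gamma|$. For $m\ge r$ the number $(m)_r$ is positive and increasing, and it equals $(l+1)|\Gamma|$ at $m=p+r$. The sign of $\Gamma$ is $(-1)^r$. Hence $\Delta(m)\ne0$ for all integers $m>-p$, except for $m=p+r$ when $r$ is even. The speed $c$ first appears at $m=r-p$, and $\Delta(r-p)=-(l+1)\Gamma$. Induction on $m$ gives (ii).

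The sum of the first two terms of (\ref{exp}) satisfies the limit equation up to nonnegative powers of $y$. By (\ref{ind}) there are no other terms with $m<r$. For $l=1$ we write $V=y^{-p}+v_0+w$, where $v_0=-c/(2\Gamma)$ and $w=O(y^p)$. The equation becomes $\dot v_0+\dot w+\partial_y(\partial_y^pw-2\Gamma y^{-p}w-\Gamma w^2)=0$, so
\[
\dot v_0+\sum_{m>p}(m-p)\Delta(m)v_my^{m-p-1}=O(y^p).
\]
This determines $v_{p+1}$ and gives $\Delta(m)v_m=0$ for $p+1<m\le2p$. For $p\ge4$ we have $p+3<2p$. For $p=3$ we have $\Delta(6)\neq0$, since $r$ is odd. This proves (iii).
\end{proof}

\subsection{Rational solutions of the limit equation}
\begin{lemma}\label{l2}
Let $r\ge2$ and let $p$ be an integer. Let $V$ be a solution of Eq.~(\ref{lim}) that is rational in $z$ over the field of formal Puiseux series in $\theta$, with poles $z_1,\dots,z_M$, $M\ge1$. Put $y_j=z-z_j$.
\begin{description}
\item[(i)] There is $a\in\C$ such that
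\begin{equation}\label{pf}
V^k=a^k+\sum_j\eps_j^k\,y_j^{-kp},\qquad k=1,\dots,l,
\end{equation}
and all power sums $s_k=\sum_jz_j^k$ are polynomials in $\theta$.
\item[(ii)] Suppose that $r\ge3$, or that $r=2$ and all residues of $V_z^2$ vanish. Then $M=1$, and $a=0$ if $l\ge2$.
\end{description}
\end{lemma}

\begin{proof}
(i) By (\ref{exp}) the principal parts of $V^k$ are those in (\ref{pf}). Suppose that the polynomial part of $V$ has degree $q\ge1$. The term $z^{(l+1)q-1}$ in Eq.~(\ref{lim}) can cancel only if $l=q=1$. In that case let $\sigma\ne0$ be the slope of the polynomial part. The coefficient of $z^{-p}$ in the expansion of Eq.~(\ref{lim}) at infinity is $2\Gamma(p-1)M\sigma$, which is not zero because $p=r\ge2$. Thus $V=a+\sum_{k\ge1}a_kz^{-k}$ at infinity, and (\ref{pf}) follows. The equation gives $\dot a=0$ and expresses $\dot a_k$ as a polynomial in $a_1,\dots,a_{k-1}$. So $a_k\in\C[\theta]$. Expansion of $V^l=a^l+\sum y_j^{-r}$ now gives $s_k\in\C[\theta]$.

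(ii) \emph{The case $l=1$.} Here $n=p+1$, and a Galilean transformation makes $a=0$. We substitute $V=\sum_{k\ge0}\binom{p+k-1}{k}s_kz^{-p-k}$ in Eq.~(\ref{lim}). Then $\dot s_k=0$ for $k<n$. For $k\ge n$, $\dot s_k$ is a linear combination of $s_{k-n}$ and of the products $s_is_j$ with $i+j=k-n$. Hence $\deg s_k\le k/n$, and
\[
\binom{p+n-1}{n}\dot s_n=2p\,\Gamma M(1-M).
\]
By Newton's identities the $z_j$ are algebraic functions with Puiseux expansions $z_j=\zeta_j\theta^{1/n}+\text{lower powers}$ at $\theta=\infty$, where $\sum\zeta_j^n=\dot s_n$. Therefore
\[
\sum_j\ddot z_jz_j^p=\frac{1-n}{n^2}\,\dot s_n\,\theta^{-1}+o(\theta^{-1}).
\]
To obtain $M=1$ it is thus enough to show that the left-hand side vanishes.

For $p=2$, Lemma \ref{l1} gives
\begin{equation}\label{kdvres}
\Res_{z_j}V_z^2=-12v_3=\ddot z_j/6,
\end{equation}
so all $\ddot z_j$ vanish. For $p\ge3$ we consider
\[
P=(p^2+2)V_{zz}^2+(p^2-1)V_zV_{zzz}-\kappa\,\partial_z^{p+4}V,
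\]
with $\kappa$ chosen so that $P=0$ for $V=z^{-p}$. The products of $y^{-p}$ and $v_my^m$ contribute to $P$ the term
\[
p(p+1)m\Big\{2(p^2+2)(m-1)-(p-1)\big[(m-1)(m-2)+(p+1)(p+2)\big]\Big\}v_my^{m-p-4}.
\]
It vanishes for $m=0$ and $m=p$. By Lemma \ref{l1}(iii) the whole principal part of $P$ at a pole is therefore $2p(p+1)^2(2p+1)v_{p+1}y^{-3}$. Since $P=O(z^{-2p-4})$ at infinity, $P$ is a nonzero constant times $\sum_j\ddot z_jy_j^{-3}$. The same decay then gives $\sum_j\ddot z_jz_j^k=0$ for $0\le k\le2p$, and we take $k=p$.

\emph{The case $l\ge2$.} We consider $Q=pVV_{zz}-(p+1)V_z^2$, which vanishes at infinity. By (\ref{exp}), at a pole
\[
Q=-\frac{pr(r+1)}{(l+1)\Gamma}\,\eps^2c\,y^{r-2p-2}+p(r+p)(r+p+1)\,\eps v_r\,y^{r-p-2}+O(y^{r-p-1}).
\]
The second term is regular unless $r=2$, $p=1$. In that case it vanishes by hypothesis, since $\Res V_z^2=-4\eps v_2$.

If $r\ge2p+2$, then $Q$ has no poles, so $Q=0$. This means $(V^{-1/p})_{zz}=0$, and the claim follows. Otherwise $Q$ is a nonzero constant times $\sum\eps_j^2\dot z_jy_j^{r-2p-2}$. By (\ref{pf}), $(V^2)_\theta=2p\sum\eps_j^2\dot z_jy_j^{-2p-1}$. Hence
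\begin{equation}\label{extra}
(V^2)_\theta=\mathrm{const}\cdot\partial_z^{r-1}Q .
\end{equation}
We compare the two sides at infinity, using $V^l-a^l\sim Mz^{-r}$ and Eq.~(\ref{lim}). If $a\ne0$, then $V-a$ has exact order $z^{-r}$. The left-hand side of (\ref{extra}) then has exact order $z^{-r-1}$, while the right-hand side is $O(z^{-2r-1})$. So $a=0$ and $V=Cz^{-p}+O(z^{-p-1})$ with $C^l=M$. Now $Q=O(z^{-2p-3})$, and the right-hand side is $O(z^{-2p-r-2})$. The coefficient of $z^{-2p-r-1}$ on the left is $2(p+r)\Gamma C^2(1-M)$. Thus $M=1$.
\end{proof}

\section{Classification of the solutions of finite rank}
\subsection{A uniform bound for the Laurent coefficients}
We call a time $t_0$ \emph{regular} if the line $t=t_0$ meets the polar set of $u$ only at smooth points and transversally. All but countably many times are regular. At a regular time Lemma \ref{l1} applies to every pole. We put $m_0=1$ for $l=1$ and $m_0=0$ for $l\ge2$.

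\begin{lemma}\label{l3}
Fix a nonexceptional equation (\ref{nf}) with integer $p$, and fix $h_1,\dots,h_d$. There is $\varrho_0>0$ such that $|v_m|\le\varrho_0^{-p-m}$ for all $m\ge m_0$, at every pole and every regular time of every solution that satisfies (\ref{wr}).
\end{lemma}

\begin{proof}
Under these hypotheses $r\ge2$, and $b_1\ne0$ if $r=2$. We argue in four steps.
\begin{description}
\item[1.)] \emph{Choice of the scale}\\
At a pole put $\tilde u=\sum_{m\ge m_0}v_my^m$. Let $\varrho$ be the largest number in $(0,1]$ such that $\tilde u$ is holomorphic and $|\tilde u|\le\varrho^{-p}$ in $|y|<\varrho$. This disc contains no other pole. If $\varrho<1$, then $\max_{|y|\le\varrho}|\tilde u|=\varrho^{-p}$. By Cauchy's inequalities it suffices to bound $\varrho$ from below.

Suppose that for each $k$ some solution $u_k$ has, at a regular time $t_k$, a pole with $\varrho<1/k$. If a pole within distance $k\varrho$ of it has radius less than $\varrho/2$, we pass to that pole and repeat. We stay in a disc of radius $2$, which contains finitely many poles, so the process stops. We obtain a pole $x_k$ of radius $\lambda_k\to0$ such that all poles within distance $k\lambda_k$ of it have radius at least $\lambda_k/2$.

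Let $w_k$ be the coefficient $v_0$ at this pole if $l=1$, and let $w_k=0$ otherwise. Put
\[
V_k(z,\theta)=\lambda_k^p\big[u_k(x_k+\lambda_kz-2\Gamma w_k\lambda_k^n\theta,\ t_k+\lambda_k^n\theta)-w_k\big].
\]
Then $V_k$ solves Eq.~(\ref{nf}) with $b_j$ replaced by $\lambda_k^{r-j}b_j$ and $B(V)$ by $\lambda_k^{p+r}B(\lambda_k^{-p}V)$. These equations tend to Eq.~(\ref{lim}). The poles of $V_k(z,0)$ in $|z|\le k$ are at least $1/2$ apart. The regular part $\tilde V_k$ of $V_k(z,0)$ at $z=0$ satisfies
\begin{equation}\label{norm}
\max_{|z|\le1}|\tilde V_k|=1,\qquad\text{and}\quad\tilde V_k(0)=0\ \text{ if } l=1 .
\end{equation}

\item[2.)] \emph{Passage to the limit}\\
The functions $h_{ik}(z)=\lambda_k^{-e_i}h_i(\lambda_kz)$ tend to $z^{e_i}$ locally uniformly. We write $V_k(z,0)=G_k/H_k$, where $G_k,H_k$ are linear combinations of the $h_{ik}$ and the largest of their $2d$ coefficients has modulus $1$. Along a subsequence $G_k,H_k$ tend to polynomials $G,H$, not both zero. The $V_k(z,0)$ are uniformly bounded on $1/2\le|z|\le1$, so $H\ne0$. Thus $V_k(z,0)\to V^0=G/H$ locally uniformly outside the zeros of $H$.

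A small disc about a zero $z_*$ of $H$ contains at most one pole of $V_k(z,0)$. Along a subsequence, either there is none, or the pole tends to $z_*$ and its principal part tends to $\eps(z-z_*)^{-p}$ by Lemma \ref{l1}(ii). By the maximum principle, $V_k(z,0)$ minus this principal part, if any, converges uniformly in the disc. So the poles of $V^0$ are exactly the limits of poles of $V_k(z,0)$, and their principal parts are $\eps(z-z_*)^{-p}$ with $\eps^l=1$. One of them is $z=0$.

The equation expresses each $\partial_\theta^jV_k(z,0)$ as a differential polynomial in $V_k(z,0)$. These derivatives therefore converge, outside the zeros of $H$, to rational functions. The limits are the $\theta$-derivatives at $0$ of a formal solution $V\in\C(z)[[\theta]]$ of Eq.~(\ref{lim}) with $V(z,0)=V^0$. The identity $\operatorname{Wr}(h_{ik}V_k,h_{ik})=0$ holds for all small $\theta$. We differentiate it repeatedly at $\theta=0$ and let $k\to\infty$. This gives $\operatorname{Wr}(z^{e_i}V,z^{e_i})=0$ in the field $\C(z)((\theta))$. These $2d$ elements are then linearly dependent over $\C((\theta))$, the field of constants of $\partial_z$. So $V$ is rational in $z$ over $\C((\theta))$. It is not a polynomial, since $V^0$ is not.

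By Lemma \ref{l2}(i) the poles $z_j$ of $V$ are the roots of a monic polynomial over $\C[\theta]$, and $(V^0)^l=a^l+\sum_j(z-z_j(0))^{-r}$. Each pole of $(V^0)^l$ has leading coefficient $1$. Hence the $z_j(0)$ are distinct, and the $z_j(\theta)$ are holomorphic at $\theta=0$.

\item[3.)] \emph{The residue condition for $r=2$}\\
Let $r=2$ and $\nu=b_1\ne0$. Multiplication of Eq.~(\ref{nf}) by $u$ shows that $(u^2)_t-2\nu u_x^2$ is the $x$-derivative of a differential polynomial. So at every moving pole
\[
\frac{d}{dt}\Res u^2=2\nu\Res u_x^2 .
\]
If $l=2$, then $\Res u^2=2\eps v_0$ is constant by Lemma \ref{l1}(ii), and $\Res u_x^2=0$.

If $l=1$, then $\Gamma=6$. The coefficients of $y^{-4}$ and $y^{-2}$ in Eq.~(\ref{mov}) give $v_{-1}=-\nu/5$ and $\Res u^2=c\nu/30$. Hence $60\Res u_x^2=\ddot\psi$. The function $\varphi_\nu(x)=\int_0^xe^{\nu(x-s)/5}s\,ds$ satisfies $\Res(\varphi_\nu u)=\varphi_\nu'(\psi)-\frac{\nu}{5}\varphi_\nu(\psi)=\psi$. Therefore
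\[
\Res\big(60u_x^2-\varphi_\nu u_{tt}\big)=0 .
\]

We apply these identities to $V_k$, with $\lambda_k\nu$ in place of $\nu$, and write them as integrals over a small fixed circle about $z_j(0)$. All their $\theta$-derivatives at $0$ pass to the limit. For $l=2$ we get $\Res_{z_j}V_z^2=0$. For $l=1$ we have $\varphi_{\lambda_k\nu}\to z^2/2$ and get $60\Res_{z_j}V_z^2=\ddot z_j$. Together with (\ref{kdvres}) this again gives $\Res_{z_j}V_z^2=0$.

\item[4.)] \emph{The contradiction}\\
Lemma \ref{l2}(ii) now applies in all cases and gives $V^0=a+\eps z^{-p}$. By Step 2.), $\tilde V_k\to a$ uniformly on $|z|\le1$. For $l\ge2$ we have $a=0$ by Lemma \ref{l2}. For $l=1$ we have $a=0$ because $\tilde V_k(0)=0$. This contradicts (\ref{norm}).\qedhere
\end{description}
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
An affine change of $u$ and a linear change of $(x,t)$ reduce each exceptional equation to the Burgers, KdV or modified KdV equation. Their two-wave solutions \cite{hopf,hirota} prove the last statement. From now on the equation is nonexceptional.

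We use the following consequence of the lemma on the logarithmic derivative, as in \cite{er}.
\begin{quote}
(N) Let $U$ be meromorphic on $\C$, and let a polynomial in $U$ of degree at least $2$ equal a linear combination of $U$ and its derivatives plus a polynomial in $\xi$. If $U$ has finitely many poles, it is rational. If the polynomial in $\xi$ is constant and $U=F(e^{k\xi})$, where $F$ has finitely many poles in $\C^*$, then $F$ is rational.
\end{quote}
Indeed, the Nevanlinna characteristic of $U$, or of $F$ at either end of $\C^*$, satisfies $2T(R)\le(1+o(1))T(R)+O(\log R)$ outside a set of finite measure.

\begin{description}
\item[1.)] \emph{Solutions without moving poles}\\
Suppose that the polar set consists only of lines $t=\mathrm{const}$. After a shift of $t$, $u$ is holomorphic near $\C\times\{|t|\le2\delta\}$ for some $\delta>0$. Integration of Eq.~(\ref{nf}) gives
\[
B(u)=\Lambda u+\int_0^xu_t\,dx+\big[B(u)-\Lambda u\big]_{x=0}.
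\]
For $R\ge1$ let $\mu_j$ be the maximum of $1+|u|$ on $|x|\le(2-2^{-j})R$, $|t|\le(2-2^{-j})\delta$. Cauchy's inequalities give $\mu_j^{l+1}\le C2^{rj}R\,\mu_{j+1}$, with $C$ independent of $j$ and $R$. For fixed $R$ the $\mu_j$ are bounded, so
\[
\mu_0\le\prod_{j\ge0}(C2^{rj}R)^{(l+1)^{-j-1}}=C'R^{1/l}.
\]
If $l\ge2$, then $u$ does not depend on $x$ and is therefore constant. If $l=1$, then $A(u)=\sigma(t)x+\tau(t)$ with $\dot\sigma=-\sigma^2$ and $\dot\tau=-\sigma\tau$. This gives (\ref{concl}).

In the remaining steps $u$ has a pole $x=\psi(t)$. By Lemma \ref{l1} this requires that $l$ divide $n-1$.

\item[2.)] \emph{The Laurent coefficients are constant}\\
Let $\mathcal F$ be the field generated over $\C$ by the coefficients $v_m(t)$ at this pole. It contains $c$ by Lemma \ref{l1}(ii), and it is closed under $d/dt$ by Eq.~(\ref{mov}). By (\ref{wr}) the Laurent series $h_iu$, $h_i$ are linearly dependent over $\mathcal F$. Hence
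\[
u(\psi(t)+y,t)=\Phi(\mathbf a(t),y),\qquad\Phi(\mathbf a,y)=\frac{\sum_i a_ih_i(y)}{\sum_i a_{d+i}h_i(y)},\qquad\mathbf a(t)\in\mathcal F^{2d}.
\]
The $v_m$ are rational functions of $\mathbf a(t)$. So $\mathcal F$ is the function field of an irreducible variety $Y$, the Zariski closure of the curve $\mathbf a(t)$, and $d/dt$ is a rational vector field on $Y$.

Let $Y'$ be the Zariski open set where $Y$ is smooth, the vector field is regular, and the leading Taylor coefficient of the denominator of $\Phi$ does not vanish. All $v_m$ and $c$ are regular on $Y'$. For any local integral curve $\hat{\mathbf a}(t)$ in $Y'$ put
\[
\hat u(x,t)=\Phi\Big(\hat{\mathbf a}(t),\ x-\int c(\hat{\mathbf a}(t))\,dt\Big).
\]
This is a solution, because Eq.~(\ref{mov}) is a set of identities in $\mathcal F$. It satisfies (\ref{wr}) with the same $h_i$. Indeed, for fixed $x_0,y$, and after denominators are cleared, (\ref{wr}) is a polynomial condition on $\mathbf a$ that holds on the original curve and hence on $Y$.

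By Lemma \ref{l3} and continuity in $t$, each $v_m$ with $m\ge m_0$ is bounded on $Y'$. A nonconstant rational function takes all but finitely many values on $Y'$. So these $v_m$ are constant.

\item[3.)] \emph{The speed is constant}\\
For $l\ge2$ all $v_m$ are now constant, and so is $c$. Thus $u$ is a traveling wave.

For $l=1$ we have $u=v_0(t)+U(x-\psi(t))$ with $U$ meromorphic on $\C$, and $\kappa=c+2\Gamma v_0$ is constant. Eq.~(\ref{mov}) shows that $\eta=\dot v_0$ is constant and that
\begin{equation}\label{acc}
\Gamma U^2=\Lambda U-\kappa U+\eta\xi+\mathrm{const},\qquad U=U(\xi).
\end{equation}
Suppose that $\eta\ne0$. All poles of $u$ move with speed $c$. By Lemma \ref{l1}(ii), at every pole $\xi_j$ the function $U$ has the same principal part and zero constant term. Its other coefficients are bounded uniformly in $j$ by Lemma \ref{l3}. The constant term of (\ref{acc}) at $\xi_j$ then shows that $\eta\xi_j$ is bounded. So $U$ has finitely many poles and is rational by (N). But if $U$ has order $\xi^q$ at infinity, then $U^2$ is unbalanced in (\ref{acc}) for $q\ge1$, and $\eta\xi$ is unbalanced for $q\le0$. Hence $\eta=0$, and $u$ is a traveling wave.

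\item[4.)] \emph{The profile belongs to $W$}\\
Write $u=U(x-ct)$. Consider all $\mathbf a\in\C^{2d}$ for which $\Phi(\mathbf a,\cdot)$ is defined, has a pole at $0$, satisfies (\ref{wr}), and is the profile of a traveling wave of speed $c$. They form a constructible set. We split it into finitely many irreducible locally closed pieces, on each of which the order of the denominator at $0$ is fixed. On each piece every $v_m$ is regular, and bounded by Lemmas \ref{l1} and \ref{l3}, hence constant.

So only finitely many Laurent series occur at the poles of $U$, and we finish as in \cite{er}. Two poles with the same series differ by a period. Thus $U$ has finitely many poles modulo its group of periods. If this group has rank $2$, then $U$ is elliptic. If the rank is $0$ or $1$, then $U\in W$ by (N), applied to $B(U)=\Lambda U-cU+\mathrm{const}$.\qed
\end{description}

\section{Simple equations with multivalued solutions}
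We now prove Theorem \ref{t2}. Two classical results are needed.
\begin{itemize}
\item The theorem of Briot and Bouquet (see \cite{eln}): a meromorphic function on $\C$ that satisfies an autonomous first-order algebraic equation belongs to $W$.
\item The purity of the branch locus \cite[Exp.~X, Th.~3.1]{sga}: a finite normal cover of a smooth variety is unramified if it is unramified over the generic point of every divisor.
\end{itemize}

\begin{description}
\item[1.)] \emph{Reduction of the simple equations}\\
We keep a minimal subset of the $f_i$ over which $u$ is algebraic. Its elements are algebraically independent. Let $C_i$ be the compact Riemann surface of the field $\C(f_i,f_i')$. It carries the differential $d\xi_i=df_i/f_i'$. Then $u$ is an algebraic function on $\prod C_i$. All its branches satisfy Eq.~(\ref{eq}) with $\partial_x=\sum k_i\partial_{\xi_i}$ and $\partial_t=\sum\omega_i\partial_{\xi_i}$.

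Suppose that $k_1\ne0$. By minimality, some coefficient $\Theta$ of the monic minimal polynomial of $u$ depends on the point of $C_1$. Let $Q\in C_1$ be a zero of $d\xi_1$. Near a generic point of $\{Q\}\times\prod_{i>1}C_i$, each branch of $u$ is a Puiseux series in $\xi_1-\xi_1(Q)$. We apply Lemma \ref{l1}(i) on the planes $\xi_i=\xi_i^0+k_ix+\omega_it$ and see that only integer powers occur. The same is then true for $\Theta$.

We fix generic values of the other variables. Then $\Theta$ is locally a meromorphic function of $\xi_1$ everywhere on $C_1$, except at the poles of $d\xi_1$. These poles are infinitely distant in the metric $|d\xi_1|$. So $\Theta(\xi_1)$ continues along every path in $\C$, and by the monodromy theorem it is meromorphic on $\C$. As $\Theta$ and $d\Theta/d\xi_1$ are functions on $C_1$, they are algebraically dependent, and $\Theta\in W$. Thus $f_1$ is algebraic over $\xi_1$, over an exponential of $\xi_1$, or over $\wp(\xi_1)$. The same applies to every $f_i$ with $k_i\ne0$.

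\item[2.)] \emph{Removal of the branching}\\
Let $\mathcal M$ be the algebraic closure of the field of meromorphic functions of $t$ in a small disc. By Step 1.) and the addition theorems, $u$ is algebraic over $\mathcal M(g_1(x),\dots,g_s(x))$, where each $g_i$ is $x$, an exponential or a Weierstrass function. We may take the $g_i$ algebraically independent. Let $G$ be the corresponding product of groups $\C$, $\C^*$ and elliptic curves, considered over $\mathcal M$. The invariant vector field $\partial_x$ generates a Zariski dense subgroup, so it is tangent to no divisor of $G$.

The completed local ring of any prime divisor is therefore $\mathcal K[[y]]$, where $\partial_xy=1$ and $\partial_x\mathcal K=0$. Since $\partial_t$ commutes with $\partial_x$, it preserves $\mathcal K$, and $c=-\partial_ty\in\mathcal K$. The branches of $u$ are Puiseux series in $y$ that satisfy Eq.~(\ref{mov}). By Lemma \ref{l1}(i) they are unramified. By purity, $u$ defines a finite unramified cover of $G$.

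Every connected cover of this kind is dominated by multiplication by some integer $q$ on $G$. So $u$ is rational in $g_i(x/q)$ and $g_i'(x/q)$, with coefficients in $\mathcal M$. On a smaller disc these finitely many coefficients are meromorphic functions of $t$. Hence $u$ has finite rank, and Theorem \ref{t1} gives the last statement.\qed
\end{description}

\section{Application to the generalized Kawahara equation}
The main nonintegrable example of \cite{vd} is
\begin{equation}\label{kaw}
u_t+\Big(\sum_{k=0}^l\alpha_ku^k\Big)u_x+\beta u_{xxx}+\gamma u^mu_{xxxxx}=0,\qquad\alpha_l\gamma\ne0 .
\end{equation}
Let $m=0$ and $l\ge1$. If $l\notin\{1,2,4\}$, every solution of finite rank is constant. If $l\in\{1,2,4\}$, both theorems apply, and no choice of autonomous first-order algebraic simple equations gives interacting waves.

For $l=1$ we can list all solutions covered by the two theorems. They are the constants, the solutions $\alpha_0+\alpha_1u=(x-x_0)/(t-t_0)$, and
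\begin{equation}\label{list}
\alpha_0+\alpha_1u=c-1680\gamma\wp^2-\frac{280}{13}\beta\wp+168\gamma g_2+\frac{31\beta^2}{507\gamma},
\end{equation}
where $\wp=\wp(x-ct-x_0;g_2,g_3)$ may be degenerate and
\begin{equation}\label{cond}
4745520\,\gamma^3g_3+42588\,\beta\gamma^2g_2=31\beta^3 .
\end{equation}
The family (\ref{list}) is known \cite{dk,vd}. What is new is that the list is complete without the assumption of a traveling wave.

To verify the list, we may assume by Theorem \ref{t1} that $w=\alpha_0+\alpha_1u-c$ is a nonconstant function of class $W$, and argue as in \cite{er,dk}. We have $\gamma w''''+\beta w''+w^2/2=K$, with the first integral
\[
I=\gamma\big(w'w'''-\tfrac12w''^2\big)+\tfrac12\beta w'^2+\tfrac16w^3-Kw .
\]
The principal part of $w$ at a pole is $-1680\gamma y^{-4}-\frac{280}{13}\beta y^{-2}$. For given $K$ only the coefficient of $y^8$ is free. It enters $I$ linearly, with the factor $4264\cdot1680\,\gamma^2$, so $I$ fixes it. Thus all poles have the same Laurent series and differ by periods. In the rational and exponential cases the equation also forces $w$ to have finite limits at infinity. Hence $w+1680\gamma\wp^2+\frac{280}{13}\beta\wp$ is constant, and substitution gives (\ref{list}) and (\ref{cond}).

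The restriction $m=0$ cannot be dropped. For $l=m=1$, Eq.~(\ref{kaw}) has the solutions
\[
u=C_0+\sum_{k^4=-\alpha_1/\gamma}C_k\exp\big[kx-(\alpha_0k+\beta k^3)t\big],
\]
because both $\alpha_1u_x+\gamma u_{xxxxx}$ and $u_t+\alpha_0u_x+\beta u_{xxx}$ vanish. These are solutions on an invariant subspace in the sense of \cite{gs}. For $\beta\ne0$ they contain waves of two different speeds.

\section{Concluding remarks}
Among the equations (\ref{eq}), exactly the Burgers, KdV and Gardner equations have interacting waves of finite rank. For all others, including the KdV--Burgers equation and every equation of order four or higher, a solution of finite rank is linear in $x$ or can be built from a single Riccati or Weierstrass equation. When $l$ divides $n-1$, algebraic functions and arbitrary autonomous first-order algebraic simple equations add nothing.

We have not classified the multivalued solutions when $l$ does not divide $n-1$, nor the solutions of Eq.~(\ref{kaw}) with $m\ge1$. Nonlinear simple equations of higher order are covered only when the resulting solution has finite rank. Finally, the theorems concern explicit solutions of the stated kinds. They do not exclude other solutions that behave asymptotically like sums of solitary waves.

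\end{document}
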